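\documentclass[a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\nr}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\sig}{\sigma}
\newcommand{\gb}{\bar\gamma}

\begin{document}

\title{Optimal scheduling of antiangiogenic therapy in a two-dimensional
population model of metastatic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Antiangiogenic drugs slow down a cancer by acting on its blood supply, and
their effect depends on how the doses are distributed in time. We consider
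Benzekry's transport equation for metastases structured by size and angiogenic
capacity, in which a tumor of size $x$ emits new tumors at the rate
$mx^\alpha$. We ask which schedule of given mean dose minimizes the growth
exponent of the population, when the doses stay below the eradication threshold
and the maximal tumor size is large. For $\alpha\ge2/3$ and every $m>0$, we
prove that the constant (metronomic) dose is an exact minimizer among all
measurable schedules, and the only periodic one with that mean. The exponent
$2/3$, which is the one used in applications, is sharp. Below it, and for weak
emission, the constant dose is beaten by long courses of treatment separated by
long breaks, and these are asymptotically optimal. The proof combines a change
of time adapted to the treatment with an entropy inequality for the Floquet
exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

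An antiangiogenic drug acts at once on the primary tumor, on the established
metastases and on those which are still microscopic. These tumors do not
respond in the same way, and experiments show that the metastatic outcome
depends strongly on the protocol \cite{ebos}. A basic question is whether a
given amount of drug should be concentrated in courses separated by breaks, or
spread evenly in time. The second strategy is called metronomic.

\paragraph{} A model in which this question can be posed was introduced by
Benzekry \cite{B1}. It couples the renewal equation of Iwata, Kawasaki and
Shigesada \cite{iwata,BBHV} with the growth law of Hahnfeldt et al.\
\cite{hahnfeldt}. It is proved in \cite{B1} that the untreated population grows
like $e^{\lambda_0t}$, and the conclusion of that paper asks how this exponent
is best controlled by antiangiogenic drugs. The equation with treatment was
analyzed in \cite{B2}. Benzekry and Hahnfeldt \cite{BH} then formulated a
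control problem on a finite time interval, with bounds on the dose rate and on
the total dose. They obtained the existence of a minimizer and first order
conditions, and compared simple families of protocols numerically. Their
simulations favor metronomic schedules overall, although the answer depends on
the criterion. To our knowledge no schedule has been proved optimal for this
equation.

\paragraph{} More is known for a single tumor. Eradication by constant and
periodic treatments is studied in \cite{OG}, the advantage of frequent small
doses in \cite{OGR}, and the problem of maximal tumor reduction is solved in
\cite{LS}; see \cite{FPS} for metronomic chemotherapy. For a population, the
question amounts to comparing a Floquet exponent with a Perron eigenvalue.
Clairambault, Gaubert and Perthame \cite{CGP} bound the first from below by the
Perron eigenvalue of a geometrically averaged system. With arithmetic averages
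there is no general order \cite{CGL}, and constant controls need not be optimal
for positive linear systems \cite{CGG}. In our case the drug reaches the birth
rate through a nonlinear system. In logarithmic variables its stimulation term
is convex and its inhibition term is concave, so that the inequality of
\cite{CGP} does not settle the matter.

\paragraph{} In the present paper we answer the question of \cite{B1} when the
dose rate is capped below the eradication threshold and the maximal size $b$ is
large (it is of order $10^{11}$ cells in humans). Let $\Lambda(\gamma)$ be the
growth exponent under a schedule $\gamma$ of mean $\gb$, and $\lambda(\gb)$ the
exponent under the constant dose $\gb$. If the emission rate is $mx^\alpha$
with $\alpha\ge2/3$, we prove that
$$\Lambda(\gamma)\ge\lambda(\gb)$$
for every $m>0$ and every schedule, with strict inequality for nonconstant
periodic ones (Theorem \ref{main}). There is no error term, and $\gamma$ need
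not be close to a constant. This covers the two standard cases $\alpha=2/3$
(superficial vasculature) and $\alpha=1$ (homogeneous vasculature). For
$\alpha<2/3$ the same holds when $mb^\alpha\ln b$ is large, whereas slow on-off
schedules are better when this number is small (Theorem \ref{onoff}). The
assumption that $b$ is large cannot be removed (Proposition \ref{smallb}).

The main difficulty is that, for $\alpha=2/3$ and small $m$, a slowly varying
dose has the same effect as its mean at leading order. The advantage of the
constant dose comes from the time a metastasis needs to grow, and all errors
must be small compared with this correction. In Section \ref{model} we present
the model and a clock in which small metastases grow at unit speed. Section
\ref{bounds} contains the lower bounds on $\Lambda$, and Section \ref{optimal}
applies them to the control problem. The dependence of the characteristics on
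the schedule is studied in the appendix.

\section{Model}\label{model}

\subsection{The ODE model of tumoral growth under treatment}

The size $x$ of a tumor, in cells, and its angiogenic capacity $\theta$ obey
the system of \cite{hahnfeldt},
\begin{equation}\label{ode}
\dot x=ax\ln(\theta/x),\qquad
\dot\theta=cx-d\theta x^{2/3}-\gamma(t)\theta ,
\end{equation}
where $a,c,d>0$ and $\gamma(t)$ is the effect of the drug, which we call the
dose. The maximal size is $b=(c/d)^{3/2}$. A constant dose above $c$ eradicates
the tumor \cite{OG}, and the square $[1,b]^2$ on which the model of \cite{B1}
is posed is invariant only for doses at most $c-d$. We therefore fix
$0<\gamma_M<c$ and call \emph{schedule} any measurable function with values in
$[0,\gamma_M]$. A newborn metastasis has the state $(1,\theta_0)$ with
$1\le\theta_0\le\theta_M$, and a tumor emits at the rate $mx^\alpha$, where
$m,\alpha>0$. We always assume
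$$d\,\theta_M\le z_m:=c-\gamma_M .$$

The numbers $a,c,\alpha,\theta_M,\gamma_M$ are fixed, and ``$b$ large'' means
that $d$ is small in terms of them. \emph{The positive constants $C$ and $\ka$
depend only on these five numbers.} They may change from line to line, but they
never depend on $b$, $m$, the schedule or its period.

We set $q=2/3$, $L=\ln b$, and
$$u=\ln x,\quad v=\ln\theta,\quad p=v-u,\quad y=dx^q=ce^{q(u-L)},\quad
z=c-\gamma .$$
With the increasing and strictly concave function $Z(p)=ap+c(1-e^{-p})$, the
system becomes
\begin{equation}\label{odelog}
\dot u=ap,\qquad \dot p=z-Z(p)-y,\qquad\text{and}\qquad
\dot v=ce^{-p}-y-\gamma .
\end{equation}
Define $u_m$ by $de^{qu_m}=z_m$. For $w\le u_m$ let
$$\K_w=\{(u,v):\ w\le u\le L,\ v\ge w,\ y\le ce^{-p}\}.$$
The last condition reads $qu+p\le qL$, so $\K_w$ is a convex polygon contained
in $[w,L]^2$.

\begin{prop}[Properties of the flow]\label{flow}~\\
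(i) The square $1\le x,\theta\le b$ and the sets $\K_w$ are forward invariant.
A newborn stays in $\K_0$ and satisfies $|p|\le C$.\\
(ii) Consider a linear system whose matrix is, at each time, an average of
Jacobians of the $(u,v)$ field at points of $\K_w$ where $|p|\le C$. It
preserves nonnegative vectors and does not increase the maximum norm. If
moreover $y\ge\ka$ at these points, it is exponentially stable, with uniform
constants.\\
(iii) Under a constant dose, the size of a newborn is nondecreasing in its age
and nonincreasing in the dose.
\end{prop}

\begin{proof}
$\bullet$ (i) We inspect the sides. If $u=w\le v$, then $\dot u\ge0$. If
$v=w\le u$, then $y\le z_me^{u-w}$, so
$\dot v\ge\gamma_Me^{u-w}-\gamma\ge0$. If $u=L\ge v$, then $\dot u\le0$. If
$v=L\ge u$, then $ce^{-p}\le y$ and $\dot v\le0$. If $y=ce^{-p}$ and $u\le L$,
then $p\ge0$ and $q\dot u+\dot p=-(1-q)ap-\gamma\le0$. A newborn is in $\K_0$
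because $d\theta_0\le c$. The bound on $p$ follows from $|z-y|\le c$ in
\eqref{odelog}.

$\bullet$ (ii) The Jacobian is
$$\begin{pmatrix}-a&a\\ ce^{-p}-qy&-ce^{-p}\end{pmatrix}.$$
Its off-diagonal entries are nonnegative and its row sums are nonpositive. It
sends $(1,1-\epsilon)$ to $(-a\epsilon,\ \epsilon ce^{-p}-qy)$. If $y\ge\ka$
and $\epsilon$ is a small constant, both entries are uniformly negative, so the
corresponding weighted maximum norm decays exponentially. These properties are
preserved by averaging.

$\bullet$ (iii) The dependence on the dose follows from (ii), applied to the
difference of two solutions. Up to the first time at which $\dot v\ge0$ we have
$v\le\ln\theta_M$. On this interval $u\le\ln\theta_M$, hence $y\le z$ and
$\dot p\ge-Z(p)$, which gives $p\ge0$. From that time on, $(\dot u,\dot v)$
remains nonnegative, since it solves the linearized system.
\end{proof}

\subsection{The renewal equation and its growth exponent}

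Let $G_\gamma$ be the field \eqref{ode}, $\Omega=(1,b)^2$, and let the
probability measure $N$ on $\{1\}\times[1,\theta_M]$ be the law of the
newborns. The equation of \cite{B1}, with treatment, is
\begin{equation}\label{pde}
\left\{\begin{array}{ll}
\partial_t\rho+\operatorname{div}(G_\gamma\rho)=0&\text{in }\Omega,\\
-G_\gamma\cdot\vec n\,\rho=N\int mx^\alpha\rho(t)&\text{on }\partial\Omega,\\
\rho(0)=\rho^0 .&
\end{array}\right.
\end{equation}
Here $\rho^0$ is a nonzero finite nonnegative measure on $\overline\Omega$. The
primary tumor, which appears as a source term in \cite{B1}, is included as a
Dirac mass in $\rho^0$. Solutions are understood along the characteristics.
Thus, if $u(t_0,\tau,\theta_0)$ is the logarithmic size at age $\tau$ of a
metastasis born at time $t_0$, the birth rate solves the Volterra equation
$$n(t)=\int mx(t;X)^\alpha\rho^0(dX)+\int_0^tH(t-\tau,\tau)\,n(t-\tau)\,d\tau,
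\qquad H(t_0,\tau)=m\int e^{\alpha u(t_0,\tau,\theta_0)}dN,$$
where $x(t;X)$ is the size of the tumor with initial state $X$. The number of
tumors is $\M(t)=\int\rho^0+\int_0^tn$.

\begin{defn}
The growth exponent of a schedule, and the optimal exponent for a mean dose
$\gb\in[0,\gamma_M]$, are
$$\Lambda(\gamma)=\liminf_{t\to\infty}\frac{\ln\M(t)}t,\qquad
\Lambda_*(\gb)=\inf\Big\{\Lambda(\gamma):\
\limsup_{t\to\infty}\frac1t\int_0^t\gamma\le\gb\Big\}.$$
For a constant dose $\gb$ we write $\lambda(\gb)$ instead of $\Lambda(\gb)$.
\end{defn}

The total mass $\int x\rho(t)$ lies between $\M(t)$ and $b\M(t)$, so it has the
same exponent.

\begin{prop}[Reduction to periodic schedules]\label{floquet}~\\
(i) The exponent $\Lambda(\gamma)$ does not depend on $\rho^0$. If $\gamma$ is
periodic, there is a solution defined for all $t\in\R$ whose birth rate is
$e^{\Lambda(\gamma)t}$ times a positive continuous periodic function.\\
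(ii) For any schedule and any $t>0$, let $\gamma^{[t]}$ be the periodic
repetition of $\gamma|_{[0,t)}$. Then
\begin{equation}\label{harnack}
b^{-\alpha}\,e^{t\Lambda(\gamma^{[t]})}\le\frac{\M(t)}{\M(0)}
\le b^{\alpha}\,e^{t\Lambda(\gamma^{[t]})}.
\end{equation}
\end{prop}

\begin{proof}
Let $V(X)$ be the number of tumors at time $t$ when $\rho^0=\delta_X$, and
$V_0(t')$ the number produced at time $t$ by one newborn of time $t'$. We have
$V(X)=1+\int_0^tmx(t';X)^\alpha V_0(t')\,dt'$. As $1\le x\le b$, this gives
$V(X)\le b^\alpha V(X')$ for all $X,X'$. The ratios $\M(t)/\M(0)$ of two
solutions therefore differ by a factor at most $b^\alpha$.

For periodic $\gamma$ and $\Lambda>0$, the operator
$g\mapsto\int_0^\infty H(t-\tau,\tau)e^{-\Lambda\tau}g(t-\tau)\,d\tau$ is
compact and strongly positive on continuous periodic functions. Its spectral
radius is continuous in $\Lambda$ and lies between $m/\Lambda$ and
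$mb^\alpha/\Lambda$, so it equals $1$ for some $\Lambda$. The Krein--Rutman
theorem then gives a solution which is multiplied by $e^{\Lambda t}$ whenever
$t$ is a period. Comparison with this solution proves (i) and, applied to
$\gamma^{[t]}$, proves (ii).
\end{proof}

In particular $\lambda(\gb)$ solves the spectral equation
$\int_0^\infty H(\tau)e^{-\lambda\tau}d\tau=1$ of \cite{B1}, and
$\lambda(0)=\lambda_0$. The function $\lambda$ is continuous, and it is
nonincreasing by Proposition \ref{flow}(iii).

\subsection{Formulation in the growth clock}

Until the end of Section \ref{bounds}, $\gamma$ is periodic with mean $\gb$. A
bar refers to the constant dose $\gb$, and we abbreviate
$\Lambda=\Lambda(\gamma)$, $\lambda=\lambda(\gb)$. The time average over a
period is $\av{\cdot}_t$.

For a small tumor the inhibition $y$ is negligible. This leads us to the unique
periodic solution of
$$\dot P=z-Z(P).$$
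It takes its values in $[P_m,P_M]=[Z^{-1}(z_m),Z^{-1}(c)]\subset(0,\infty)$. We
put
$$\bar P=Z^{-1}(\bar z),\qquad r=P/\bar P,\qquad Q=\av{(P-\bar P)^2}_t .$$
Then $Q\le C$, and $Q=0$ only if $\gamma$ is constant. Since
$\av{Z(P)}_t=Z(\bar P)$, the strict concavity of $Z$ gives
\begin{equation}\label{gain}
\av r_t\ge1+\ka Q .
\end{equation}
So an uneven dose makes the small metastases grow faster on average. Our task
is to show that this effect is not offset by the behavior of the large ones.

The \emph{growth clock} is $s=\int_0^taP$. A prime on a function of $s$ denotes
$d/ds$. The average over a period in $s$ is $\av{\cdot}$, and $\nr{\cdot}_j$ are
the associated $L^j$ norms, which are uniformly equivalent to those built on
$\av{\cdot}_t$. We have
\begin{equation}\label{means}
\av{rg}_t=\av g/\av{1/r}.
\end{equation}
Consider a metastasis born at $s_0$, as a function of its age $\sig=s-s_0$, and
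set $\eta=P-p$. Then
\begin{equation}\label{odes}
u'=1-\frac\eta P,\qquad \eta'=\frac{y-Z(P)+Z(P-\eta)}{aP},\qquad
(u,\eta)|_{\sig=0}=(0,P(s_0)-\ln\theta_0).
\end{equation}
Let $\ka_0=\frac12\min(q,1/P_M)$ and
$\chi(\sig)=e^{-\ka_0\sig}+e^{-\ka_0(L-\sig)_+}$.

\begin{prop}[Growth and saturation]\label{apriori}
Every newborn satisfies
$$|u-\min(\sig,L)|\le C,\qquad y+|\eta|\le C\chi(\sig).$$
There is a unique periodic trajectory in $\K_{u_m}$, denoted by the index
$\infty$. It satisfies $z_m\le y_\infty\le c$, and for $\sig\ge L$,
$$|(u,\eta)(s_0,\sig)-(u_\infty,\eta_\infty)(s_0+\sig)|\le Ce^{-\ka(\sig-L)} .$$
\end{prop}

\begin{proof}
Since $Z'\ge a$, we have $\eta'=y/(aP)-A\eta$ with a coefficient $A\ge1/P_M$.
Hence $\eta\ge-Ce^{-\sig/P_M}$, then $u\le\sig+C$, and then
$y\le Ce^{-q(L-\sig)_+}$. Returning to the equation for $\eta$, we get
$|\eta|\le C\chi$, so that $u\ge\sig-C$ for $\sig\le L$. At age $L$ the tumor
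thus belongs to some $\K_w$ with $w\ge L-C$, and it stays there. This set
contains $\K_{u_m}$ and has bounded diameter, and $y\ge\ka$ on it. By
Proposition \ref{flow}(ii) the flow contracts it exponentially, which gives the
remaining statements.
\end{proof}

Let $\delta$ denote the difference between a quantity computed for $\gamma$ and
the same quantity computed for $\gb$, at the same $s_0,\sig,\theta_0$. We say
that a periodic function $g$ is \emph{of order $A$} if
$$\nr g_2\le A\sqrt Q\qquad\text{and}\qquad|\av g|\le AQ .$$
The next result is proved in the appendix. Its uniformity in $b$ is the reason
for using the growth clock.

\begin{prop}[Dependence on the schedule]\label{sens}
The functions $\delta\ln P$, $\delta u_\infty$, $\delta\eta_\infty$ and
$s_0\mapsto\delta u(s_0,\sig)$ are of order $C$. The function
$s_0\mapsto\delta u(s_0,\sig)-\delta u_\infty(s_0+\sig)$ is of order
$Ce^{-\ka(\sig-L)_+}$.
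\end{prop}

Finally we rewrite the eigenvalue problems. Set
$\hat\Lambda=\Lambda/\av{aP}_t$, $\nu=\lambda/(a\bar P)$ and
$$K(s_0,\sig)=\frac m{aP(s_0+\sig)}\int e^{\alpha u(s_0,\sig,\theta_0)}dN .$$
By Proposition \ref{floquet} there is a positive continuous periodic function
$\hat n$ such that
\begin{equation}\label{eig}
\hat n(s)=\int_0^\infty K(s-\sig,\sig)e^{-\hat\Lambda\sig}\hat n(s-\sig)\,d\sig,
\qquad \int_0^\infty\bar K(\sig)e^{-\nu\sig}d\sig=1 .
\end{equation}
Moreover
\begin{equation}\label{ratio}
\frac\Lambda\lambda=\frac{\hat\Lambda}\nu\av r_t
=\frac{\hat\Lambda}{\nu\av{1/r}},\qquad
\ka\,me^{\alpha\min(\sig,L)}\le\bar K(\sig)\le Cme^{\alpha\min(\sig,L)} .
\end{equation}

\section{Properties of the growth exponent}\label{bounds}

The number $\nu L$ is the logarithm of the factor by which the population is
multiplied while one metastasis grows to full size. We treat first the case
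where $\nu L$ is large and $m$ is small, then the case where $m$ is not small,
and last the case where $\nu L$ is bounded. Only the last one requires
$\alpha\ge2/3$.

\subsection{Fast spreading}

Here we apply the averaging argument of \cite{CGP}, but in the growth clock.

\begin{prop}\label{fast}
There are constants $\mu_0,m_0>0$ such that, for $b$ large, $m\le m_0$ and
$\nu L\ge\mu_0$, we have $\Lambda\ge\lambda(1+\ka Q)$.
\end{prop}

\begin{proof}
Let $k_0=\bar Ke^{-\nu\sig}$, a probability density, and
$A=\int\sig k_0\,d\sig$. Take the logarithm in \eqref{eig}, apply Jensen's
inequality for $k_0$, and average in $s$. The terms $\av{\ln\hat n}$ cancel,
and we find
$$(\hat\Lambda-\nu)A\ge\int_0^\infty k_0(\sig)
\av{\ln\frac{K(\cdot,\sig)}{\bar K(\sig)}}d\sig\ge-CQ .$$
The last step uses Jensen's inequality in $\theta_0$ and Proposition \ref{sens}.
By \eqref{gain} and \eqref{ratio}, it is enough to show that $\nu A\ge M/2$ for
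a sufficiently large constant $M$. We take $\mu_0=2M$.

If $\nu>\alpha/2$, then $\int_0^{2M/\alpha}k_0\le Cme^{2M}\le1/2$ for $m_0$
small, so $A\ge M/\alpha$. If $\nu\le\alpha/2$, then
$1\ge\int_L^{L+1}k_0\ge\ka me^{(\alpha-\nu)L}$. Hence
$\int_0^{L/2}k_0\le Cme^{(\alpha-\nu)L/2}\le Ce^{-\alpha L/4}\le1/2$ for $b$
large, so $A\ge L/4$. In both cases $\nu A\ge M/2$.
\end{proof}

The constants $\mu_0$ and $m_0$ are fixed from now on.

\subsection{Spreading by young metastases}

\begin{prop}\label{young}
For $b$ large, $m\ge m_0$ and $\gamma$ nonconstant, we have $\Lambda>\lambda$.
\end{prop}

\begin{proof}
In this proof we use the true age $\tau$, and averages and norms are taken in
the true birth time $t_0$. The averaging argument above, with the probability
$me^{\alpha\bar u-\lambda\tau}d\tau\,dN$, shows that it suffices to prove, for
each $\theta_0$,
\begin{equation}\label{youngaim}
\int_0^\infty e^{\alpha\bar u(\tau)-\lambda\tau}\Delta(\tau)\,d\tau>0,
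\qquad\Delta(\tau)=\av{u(\cdot,\tau)}_t-\bar u(\tau).
\end{equation}

$\bullet$ \emph{The weight.} Let $h=\min(1,1/\lambda)$. Proposition
\ref{apriori} and the spectral equation give
$1\ge\ka m_0\int_0^{L/(a\bar P)}e^{(\alpha a\bar P-\lambda)\tau}d\tau$. For $b$
large this forces $\lambda-\alpha a\bar P\ge\ka$, and hence
$\lambda-\alpha a\bar P\ge\ka/h$. The weight in \eqref{youngaim} is therefore
at most $Ce^{-\ka\tau/h}$. It is at least $e^{-3}$ on $[0,3h]$.

$\bullet$ \emph{The size of the perturbation.} Set
$I=\int_{t_0}^{t_0+\tau}(\gamma-\gb)$, $\Gamma(\tau)=\nr I_2$,
$\Gamma_*=\sup_{[0,h]}\Gamma>0$ and $g(\tau)=\nr{p-\bar p}_2$. The inequality
$\Gamma(\tau)\le\Gamma(\tau')+\Gamma(|\tau-\tau'|)$ gives
$\Gamma(\tau)\le(1+\tau/h)\Gamma_*$ and $\Gamma_*\le\frac3h\int_0^h\Gamma$. By
\eqref{odelog}, $\Gamma(\tau)\le g(\tau)+C\int_0^\tau g$ for $\tau\le1$. Also,
$(u-\bar u,\ v-\bar v+I)$ solves a system as in Proposition \ref{flow}(ii),
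with zero initial value and a source $O(|I|)$. Consequently
$$\int_0^hg^2\ge\ka h\Gamma_*^2,\qquad
\nr{u-\bar u}_2\le C\tau(1+\tau/h)\Gamma_* .$$

$\bullet$ \emph{Conclusion.} Averaging \eqref{odelog} in $t_0$ removes
$\gamma-\gb$. Expanding about $(\bar u,\bar p)$, we obtain
$\Delta(\tau)=\int_0^\tau\mathcal G(\tau,\tau')(A_+-A_-)(\tau')\,d\tau'$, where
\begin{align*}
A_+&=\av{Z(\bar p)+Z'(\bar p)(p-\bar p)-Z(p)}_t\ge\ka g^2,\\
A_-&=\av{y-\bar y-q\bar y(u-\bar u)}_t
\le C\min(1,de^{C\tau})\nr{u-\bar u}_2^2 .
\end{align*}
Here $\mathcal G$ is the first component of the solution of the linearized
$(u,v)$ system which equals $(0,1)$ at $\tau'$. Both components lie in $[0,1]$,
and the second is at least $e^{-C(\tau-\tau')}$. Thus
$0\le\mathcal G\le a(\tau-\tau')$, and $\mathcal G\ge\ka(\tau-\tau')$ when
$\tau-\tau'\le3$. Keeping only $\tau\in[2h,3h]$ and $\tau'\in[0,h]$, we see
that $A_+$ contributes at least $\ka h^3\Gamma_*^2$ to \eqref{youngaim}. The
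contribution of $A_-$ is at most
$$Ch^5\Gamma_*^2\int_0^\infty e^{-\ka\sig}(1+\sig)^6
\min(1,de^{C\sig})\,d\sig .$$
This integral tends to $0$ with $d$, and $h\le1$.
\end{proof}

\subsection{Slow spreading}

We need the following property of the growth law.

\begin{lem}\label{concave}
The function $z\mapsto z^2/Z^{-1}(z)$ has a negative second derivative on
$(0,c]$.
\end{lem}

\begin{proof}
Write $z=Z(P)$, with $P>0$. The second derivative equals
$$\frac{2Z'(z-PZ')^2-Pz^2|Z''|}{P^3Z'^3}.$$
We have $|Z''|=ce^{-P}$, $z-PZ'=ce^{-P}(e^P-1-P)$ and $z\ge ce^{-P}(e^P-1)$.
The condition $z\le c$ means $aP\le ce^{-P}$, whence $Z'\le ce^{-P}(1+P)/P$. It
is thus enough to prove $2(1+P)(e^P-1-P)^2<P^2(e^P-1)^2$. This follows from
$2(1+P)\le(3+P)^2/4$ and
$$2P(e^P-1)-(3+P)(e^P-1-P)=\frac{P^2}2+\sum_{j\ge4}\frac{(j-3)P^j}{j!}>0 .
\qedhere$$
\end{proof}

\begin{prop}\label{slow}
Let $\alpha\ge2/3$. For $b$ large and $\nu L\le\mu_0$, we have
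$\Lambda\ge\lambda(1+\ka\,\nu L\,Q)$.
\end{prop}

The idea is to follow one line of descent. Each member first matures, and then
waits at full size until it emits the next member. We are free to prescribe the
rate $F(s)$ at which the line changes generation, and each choice gives a lower
bound on $\hat\Lambda$. Bounds of this type go back to the variational formula
of Donsker and Varadhan \cite{DV}; see \cite{BG,SNK} for populations. We prove
the one we need directly.

\begin{proof}
$\bullet$ \emph{Step 1. Maturation and waiting.} Let $\varsigma=\alpha/q\ge1$,
$Y=y_\infty/\bar z$, $B=me^{\alpha\bar u_\infty}/(a\bar P)$ and
$\Phi=\bar K/B$. Note that $\bar y_\infty=\bar z$. By Propositions \ref{flow}
and \ref{apriori}, $\Phi$ is nondecreasing and
$$\Phi(\sig)\le Ce^{-\alpha(L-\sig)},\qquad
0\le1-\Phi(\sig)\le Ce^{-\ka(\sig-L)} .$$
Extend $\Phi$ by $0$ for $\sig<0$, so that $d\Phi$ is a probability measure. By
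\eqref{eig}, so is $\pi=(B/\nu)e^{-\nu\sig}d\Phi$. Since $\nu L\le\mu_0$, we
have $\nu/B=\int e^{-\nu\sig}d\Phi\ge\ka$. Hence $\pi\le C\,d\Phi$, and $\pi$
has uniform exponential tails on both sides of $L$. Put
$$T=\int\sig\,\pi(d\sig)=L+O(1),\qquad\mu=\nu T\le C,\qquad
k(\sig)=\frac{\pi((\sig,\infty))}T\mathbf 1_{\sig\ge0}.$$
The function $k$ is a probability density whose total variation is at most
$2/T$. Jensen's inequality in $\theta_0$ gives
\begin{equation}\label{Klow}
K(s_0,\sig)\ge B\,\frac{Y^\varsigma}r(s_0+\sig)\,\Phi(\sig)\,e^{E(s_0,\sig)} .
\end{equation}
Here $E$ is the average of
$\alpha[\delta u(s_0,\sig)-\delta u_\infty(s_0+\sig)]$ for the probability
proportional to $e^{\alpha\bar u(\sig,\theta_0)}dN$. By Proposition \ref{sens},
$E(\cdot,\sig)$ is of order $Ce^{-\ka(\sig-L)_+}$.

\medskip
$\bullet$ \emph{Step 2. An entropy inequality.} Let $F$ be a bounded periodic
function such that $F$ and $w=1-Tk*F$ have positive lower bounds, and let
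$h=F/w$. Then $w'+hw=\pi*F$. For $\sig_1,\sig_2\ge0$ and $s=s_0+\sig_1+\sig_2$,
define
$$W=F(s_0)\,h(s)\,e^{-\mathcal H},\qquad\mathcal H=\int_{s-\sig_2}^sh .$$
Write $\iint$ for integration against $\pi(d\sig_1)\,d\sig_2$. For fixed $s_0$
we have $\iint W=\iint W\mathcal H=F(s_0)$. For fixed $s$, the equation for $w$
gives $\iint F(s_0)e^{-\mathcal H}=w(s)$, and so $\iint W=F(s)$. Averaging in
$s_0$ is the same as averaging in $s$. An integration by parts in $\sig_2$ at
fixed $s_0$ therefore yields
$$\av{\iint W(\sig_1+\sig_2)}=T\av F+\av w=1 .$$
Now insert \eqref{Klow} in \eqref{eig}, and write
$B\Phi(\sig)=\nu\int_{[0,\sig]}e^{\nu\sig_1}\pi(d\sig_1)$. For fixed $s$,
$$\frac{\hat n}F(s)\ge\iint\frac W{F(s)}\;\frac{\nu Y^\varsigma}{rh}(s)\;
e^{\nu\sig_1+\mathcal H+E(s_0,\sig_1+\sig_2)-\hat\Lambda(\sig_1+\sig_2)}\;
\frac{\hat n}F(s_0).$$
Take the logarithm, apply Jensen's inequality for the probability density
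$W/F(s)$, multiply by $F(s)$ and average. The terms $\av{F\ln(\hat n/F)}$
cancel, and we are left with
\begin{equation}\label{entropy}
\hat\Lambda\ge\av{F\Big(1+\mu+\ln\frac{\nu Y^\varsigma w}{rF}\Big)}
+\mathcal E,\qquad\mathcal E=\av{\iint W\,E(s_0,\sig_1+\sig_2)}.
\end{equation}
For a constant dose, equality holds when $F=\nu/(1+\mu)$.

\medskip
$\bullet$ \emph{Step 3. Choice of $F$.} Let $\ell\ge1$ be a large number, to be
fixed at the end. The constants below do not depend on $\ell$, provided that
$\ell$ and $T/\ell$ are large. After replacing the period by a multiple, we cut
it into blocks whose lengths in $s$ lie in $[\ell,2\ell]$. We denote by
$\tilde g$ the step function equal on each block to the average of $g$
\emph{in the time $t$}. Set
$$\zeta=\widetilde{Z(P)}/\bar z,\qquad
V=\big((Z(P)/\bar z-\zeta)^2\big)^{\sim},\qquad
R(\zeta)=Z^{-1}(\bar z\zeta)/\bar P .$$
Then $\bar z\zeta\in[z_m,c]$. On this range $R$ is uniformly convex, and
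$R(1)=1$. Since $r=R(Z(P)/\bar z)$, we have
\begin{equation}\label{blockr}
\av\zeta_t=1,\qquad\ka Q\le\av{V+(\zeta-1)^2}_t\le CQ,\qquad
\tilde r\ge R(\zeta)+\ka V .
\end{equation}
Next, $y=Z(P)+\dot\eta-Z(p)$ and $Z(p)\le(a+c)p=(1+c/a)\dot u$. Hence
\begin{equation}\label{Ylow}
Y\ge Z(P)/\bar z+\dot D,\qquad
D=\big(\delta\eta_\infty-(1+c/a)\,\delta u_\infty\big)/\bar z .
\end{equation}
The function $D$ is bounded. Proposition \ref{sens} and \eqref{odes} give
$\nr D_2+\nr{D'}_2+\nr{Y-1}_2\le C\sqrt Q$. Let $\xi=(\dot D)^\sim$. On each
block, $|\xi|\le C\ell^{-1}\sup|D|$ and $\sup D^2\le C\int(D^2+D'^2)\,ds$.
Therefore
\begin{equation}\label{blockY}
\tilde Y\ge\zeta+\xi,\qquad\av\xi_t=0,\qquad|\xi|\le C/\ell,\qquad
\av{\xi^2}_t\le CQ/\ell .
\end{equation}
We now define
$$\varphi(\zeta)=\frac1{1+\mu\zeta/R(\zeta)},\qquad
\psi=(\zeta+\xi)\varphi(\zeta),\qquad F=\nu\psi\,\frac Y{r\tilde Y},\qquad
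f=\frac{\mu\psi}{\tilde r}.$$
The step function $f$ is the block average of $TF$ in the time $s$. We have
$\ka\nu\le F\le C\nu$ and
\begin{equation}\label{Fvar}
\Big\|TF-\frac\mu{1+\mu}\Big\|_2+\Big\|f-\frac\mu{1+\mu}\Big\|_2
\le C\mu\sqrt Q .
\end{equation}
From \eqref{blockr} and the identity $1-\mu\zeta\varphi/R=\varphi$, we get
\begin{equation}\label{omega}
\omega:=1-f\ge\varphi\,\big(1-\mu\xi/R+\ka\mu V\big)\ge\ka .
\end{equation}
The function $g=TF-f$ has zero integral on each block. It is thus the derivative
of a periodic function whose $L^j$ norm is at most $2\ell\nr g_j$. The bound on
the variation of $k$ then gives $\nr{k*g}_j\le4\ell\nr g_j/T$ for
$j=2,\infty$. In particular $w=k*\omega-k*g\ge\ka$, so $F$ is allowed in Step
2. Moreover $h\le C\nu$, and $\nr{h-\nu}_2\le C\nu\sqrt Q$ by \eqref{Fvar}.

\medskip
$\bullet$ \emph{Step 4. The error terms.} Let
$\bar W=\nu^2e^{-\nu\sig_2}/(1+\mu)$. The preceding bounds give
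$\nr{W-\bar W}_2\le C\nu^2(1+\sig_2)\sqrt Q$ for fixed $\sig_1,\sig_2$. Using
$|\av{WE}|\le\bar W|\av E|+\nr{W-\bar W}_2\nr E_2$ and the tails of $\pi$, we
obtain
\begin{align}
|\mathcal E|&\le C\nu^2Q\iint(1+\sig_2)e^{-\ka(\sig_1+\sig_2-L)_+}\nonumber\\
&\le C\nu^2Q\int\big(1+(L-\sig_1)_+\big)^2\pi(d\sig_1)\le C\nu\mu\,\frac QT .
\label{err1}
\end{align}
To replace $w$ by $\omega$ in \eqref{entropy}, we write
$$T\av{F\ln\frac w\omega}=\av{f\ln\frac{k*\omega}\omega}
+\av{g\ln\frac{k*\omega}\omega}
+\av{TF\ln\Big(1-\frac{k*g}{k*\omega}\Big)}.$$
$\diamond$ The first term is nonnegative. Indeed
$\ln(k*\omega)\ge k*\ln\omega$. The concave function $\Theta(l)=l-e^l$
satisfies $\Theta'(\ln\omega)=f$, so that
$$f(s)\big(\ln\omega(s-\sig)-\ln\omega(s)\big)
\ge\Theta(\ln\omega(s-\sig))-\Theta(\ln\omega(s)),$$
and the right hand side has zero mean in $s$.\\
$\diamond$ In the second term, $g$ is orthogonal to the functions which are
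constant on blocks, among them $\ln\omega$. By \eqref{Fvar},
$\nr g_2\le C\mu\sqrt Q$ and $\nr{(\ln(k*\omega))'}_2\le C\mu\sqrt Q/T$.
Poincar\'e's inequality on each block bounds this term by $C\mu^2\ell Q/T$ in
absolute value.\\
$\diamond$ The third term is at least
$-\av{\frac{TF}{k*\omega}\,k*g}-C\nr{k*g}_2^2$. Here $\av{k*g}=0$ and
$\nr{\frac{TF}{k*\omega}-\mu}_2\le C\mu\sqrt Q$, so it is at least
$-C\mu^2\ell Q/T$.

Altogether $\av{F\ln(w/\omega)}\ge-C\nu\mu\ell Q/T$. We combine this with
\eqref{entropy} and \eqref{err1}, and return to the time $t$ by \eqref{means}
and \eqref{ratio}:
\begin{equation}\label{mainterm}
\frac\Lambda\lambda\ge\av{\psi\,\frac Y{\tilde Y}\Big(1+\mu+(\varsigma-1)\ln Y
+\ln\frac{\tilde Y\omega}\psi\Big)}_t-C\mu Q\,\frac\ell T .
\end{equation}

\medskip
$\bullet$ \emph{Step 5. The main term.} On each block,
$(Y\ln Y)^\sim\ge\tilde Y\ln\tilde Y$. By \eqref{blockY} and \eqref{omega}, the
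block average of the integrand in \eqref{mainterm} is at least
$$\psi\Big(1+\mu+(\varsigma-1)\ln(\zeta+\xi)-\frac{\mu\xi}R-C\mu^2\xi^2
+\ka\mu V\Big).$$
As $Z$ is concave and $Z(0)=0$, the function $\zeta/R(\zeta)$ decreases, so
$\varphi$ increases. Hence
$$\psi\ln(\zeta+\xi)\ge\varphi(\zeta)(\zeta+\xi-1)
\ge\varphi(1)(\zeta-1)+\varphi(\zeta)\xi .$$
Since $\varsigma\ge1$, the block average is at least
\begin{equation}\label{blockbound}
S(\zeta)+(\varsigma-1)\varphi(1)(\zeta-1)+U(\zeta)\xi-C\mu\xi^2+\ka\mu V,
\end{equation}
where $S=(1+\mu)\zeta\varphi$ and
$U=(\mu+\varsigma)\varphi-\mu\zeta\varphi/R$. We have $S(1)=1$ and
$|U(\zeta)-U(1)|\le C\mu|\zeta-1|$. By Lemma \ref{concave},
$$\frac{d^2S}{d\zeta^2}=(1+\mu)\Big[-\mu\varphi^2\frac{d^2}{d\zeta^2}
\Big(\frac{\zeta^2}R\Big)+2\mu^2\zeta\varphi^3
\Big(\frac d{d\zeta}\frac\zeta R\Big)^2\Big]\ge\ka\mu .$$
We average \eqref{blockbound} in $t$. The terms linear in $\zeta-1$ and in
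$\xi$ with constant coefficients disappear, and \eqref{blockr}, \eqref{blockY}
give
$$\frac\Lambda\lambda\ge1+\mu Q\Big(\ka-\frac C{\sqrt\ell}-\frac{C\ell}T\Big).$$
We fix $\ell$ large and then take $b$ large. Since $T=L+O(1)$ and $\mu=\nu T$,
the proof is complete.
\end{proof}

\section{Optimal schedules and asymptotic behavior}\label{optimal}

\subsection{Optimality of the constant dose}

For a schedule of period $t_*$ with Fourier coefficients $\hat\gamma_j$, we set
$$\nr{\gamma-\gb}_{H^{-1}}^2=\sum_{j\ne0}
\frac{|\hat\gamma_j|^2}{1+(2\pi j/t_*)^2}.$$

\begin{thm}[Metronomic scheduling is optimal]\label{main}
Let $a,c,\alpha>0$, $\theta_M\ge1$ and $0<\gamma_M<c$. There are positive
constants $b_0,M_0,m_0,\ka$, depending only on these numbers, with the
following property. Let $b\ge b_0$ and $m>0$, and assume that
$$\alpha\ge2/3\qquad\text{or}\qquad mb^\alpha\ln b\ge M_0 .$$
(i) For every $\gb\in[0,\gamma_M]$,
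$$\boxed{\Lambda_*(\gb)=\lambda(\gb).}$$
More precisely, every schedule satisfies, for every $t>0$,
$$\M(t)\ge b^{-\alpha}\M(0)\exp\Big(t\,\lambda\Big(\frac1t\int_0^t\gamma\Big)
\Big).$$
(ii) Every periodic schedule of mean $\gb$ which is not almost everywhere
constant satisfies $\Lambda(\gamma)>\lambda(\gb)$. If $m\le m_0$, then
$$\Lambda(\gamma)\ge\lambda(\gb)\Big(1+\ka\min\{1,\lambda(\gb)\ln b\}\,
\nr{\gamma-\gb}_{H^{-1}}^2\Big).$$
\end{thm}

\begin{proof}
$\bullet$ (ii) Keeping the ages $\sig\ge L$ in the second identity of
\eqref{eig}, we get $\nu Le^{\nu L}\ge\ka mb^\alpha L$. We choose $M_0$ so that
$mb^\alpha L\ge M_0$ implies $\nu L\ge\mu_0$. Propositions \ref{fast},
\ref{young} and \ref{slow} then cover all cases. To compare $Q$ with the norm
in the statement, let $g$ be the periodic solution of $\dot g+g=\gb-\gamma$, so
that $\av{g^2}_t=\nr{\gamma-\gb}_{H^{-1}}^2$. The function $g_1=g-(P-\bar P)$
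satisfies $\dot g_1+g_1=Z(P)-Z(\bar P)-(P-\bar P)$. Hence $\av{g^2}_t\le CQ$.

$\bullet$ (i) Apply (ii) to $\gamma^{[t]}$ in \eqref{harnack}. Then let
$t\to\infty$, using that $\lambda$ is continuous and nonincreasing.
\end{proof}

\begin{rem}
Suppose that $\gamma(t)=\mathcal F(A(t))$, where $A\ge0$ is the concentration
of the drug and the response $\mathcal F$ is concave and nondecreasing, with
values in $[0,\gamma_M]$. If $A$ has mean at most $\bar A$, Jensen's inequality
and (i) give $\Lambda(\gamma)\ge\lambda(\mathcal F(\bar A))$. With linear
pharmacokinetics, the mean concentration is proportional to the mean amount
administered. For such a drug, continuous infusion is thus optimal among all
protocols, including boluses of any size.
\end{rem}

\subsection{Sharpness of the assumptions}

We use the following consequence of \eqref{harnack}. If two constant doses
$\gamma_1,\gamma_2$ are alternated during the fractions $\vartheta$ and
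$1-\vartheta$ of a period $t_*$, then
\begin{equation}\label{alternate}
\Lambda(\gamma)\le\vartheta\lambda(\gamma_1)+(1-\vartheta)\lambda(\gamma_2)
+2\alpha L/t_* .
\end{equation}

\begin{thm}[Below the critical exponent]\label{onoff}
Let $\alpha<2/3$, $b\ge e$ and $\epsilon=mb^\alpha\ln b$. Set
$J(\gamma)=(1-\gamma/c)^{3\alpha/2}$. Then
\begin{align*}
\lambda(\gb)&=mb^\alpha\big(J(\gb)+O(\epsilon)\big),\\
\Lambda_*(\gb)&=mb^\alpha\Big(\Big(1-\frac\gb{\gamma_M}\Big)J(0)
+\frac\gb{\gamma_M}J(\gamma_M)+O(\epsilon)\Big).
\end{align*}
The second value is reached, up to the same error, by alternating the doses $0$
and $\gamma_M$ with a long period. Since $J$ is strictly concave, a constant
dose $\gb\in(0,\gamma_M)$ is not optimal when $\epsilon$ is small enough.
\end{thm}

\begin{proof}
Let $\gamma$ be periodic, and take the solution of Proposition
\ref{floquet}(i), for which $\M(t)=\int_{-\infty}^tn$. By Proposition
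\ref{apriori},
$\int_0^\infty|H(t-\tau,\tau)-mx_\infty(t)^\alpha|\,d\tau\le C\epsilon$.
Moreover $n(t-\tau)\le mb^\alpha\M(t)$. Hence
$|\dot\M/\M-mx_\infty^\alpha|\le C\epsilon\,mb^\alpha$, and
$$\Lambda(\gamma)=mb^\alpha\Big(\av{(y_\infty/c)^{3\alpha/2}}_t
+O(\epsilon)\Big).$$
This gives the formula for $\lambda$. The concave function $(y/c)^{3\alpha/2}$
lies above its chord on $[z_m,c]$. This chord is increasing, and
$\av{y_\infty}_t\ge c-\av\gamma_t$ by \eqref{Ylow}. The lower bound on
$\Lambda_*$ follows for periodic schedules, and then for all schedules by
\eqref{harnack}. The upper bound is \eqref{alternate}.
\end{proof}

At the critical exponent, the threshold $b_0$ of Theorem \ref{main} must depend
on the cap $\gamma_M$.

\begin{prop}\label{smallb}
Let $\alpha=2/3$ and $\theta_M=1$, fix any $b>1$, and take $\gamma_M=c-d$. If
$\epsilon>0$ is small, and then $m$ is small, the constant dose
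$\gamma_M-\epsilon$ is not optimal.
\end{prop}

\begin{proof}
Under the constant dose $c-z$ we have $y\to z$ exponentially, and the emission
rate is $my/d$. As $m\to0$, the spectral equation gives
$$\lambda(c-z)=\frac mdz-\Big(\frac md\Big)^2zI(z)+o(m^2),\qquad
I(z)=\int_0^\infty(z-y)\,dt .$$
Let $z=d+\epsilon$, so that $u_\infty=q^{-1}\ln(z/d)$. Multiply the equation
for $p$ by $p$ and integrate, recalling that $p(0)=0$. We obtain
$\sup|p|=O(\epsilon)$ and
$$\int_0^\infty pZ(p)\,dt=\frac1a\int_0^{u_\infty}(z-de^{qu})\,du
\sim\frac{\epsilon^2}{2aqd}.$$
Also $I(z)=\int Z(p)\,dt=(1+c/a)u_\infty-c\int(e^{-p}-1+p)\,dt$. Therefore
$$zI(z)=\frac{a+c}{aq}\,\epsilon+\frac1{2aq}\Big(\frac{a+c}d-\frac c{2(a+c)}
\Big)\epsilon^2+o(\epsilon^2).$$
The coefficient of $\epsilon^2$ is positive because $d<c$. Thus
$\lambda(\gamma_M)+\lambda(\gamma_M-2\epsilon)<2\lambda(\gamma_M-\epsilon)$ for
$\epsilon$ small and then $m$ small. We conclude with \eqref{alternate}.
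\end{proof}

\section{Conclusion and perspectives}

For large tumors and doses below the eradication threshold, the best way to
lower the exponent $\lambda_0$ of \cite{B1} is to give the drug at a constant
rate, as soon as the emission of metastases grows at least like the surface of
the tumor. The optimal schedule is then independent of the aggressiveness $m$,
of the law of the newborns and of the initial state of the disease, so these
need not be identified in order to choose it. The optimal exponent is the root
of the spectral equation of \cite{B1} for the treated field. Below the exponent
$2/3$ the choice does depend on the patient, through $mb^\alpha\ln b$.

\paragraph{} Several questions remain. We have not computed $b_0$, so we do not
claim that a particular set of fitted parameters satisfies $b\ge b_0$. Doses
above $c$ are not covered: they push small tumors out of the square, and a rule
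for their fate has to be added to the model. Finally, our criterion is the
long-term growth. The finite time bound in Theorem \ref{main} loses a constant
factor, and over a single ten-day cycle the simulations of \cite{BH} find that
an intermediate schedule minimizes the number of metastases. It would be
interesting to know whether the finite horizon minimizers stay close to the
constant dose away from the two ends of a long treatment.

\appendix

\section{A short study of the dependence on the schedule}

We prove Proposition \ref{sens}. We join $\gb$ to $\gamma$ by a family of
schedules, so that Proposition \ref{flow}(ii) applies all along the way.

\subsection{Interpolation in the growth clock}

Regard $z$ as a periodic function of $s$, and set
$z_\eps=\bar z+\eps(z-\bar z)$ for $0\le\eps\le1$. Let
$\mathcal Z(\Pi)=Z(\sqrt{2\Pi/a})$, and let $\Pi_\eps=aP_\eps^2/2$ be the
periodic solution of
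$$\Pi_\eps'=z_\eps-\mathcal Z(\Pi_\eps).$$
Then $P_m\le P_\eps\le P_M$, $P_0=\bar P$ and $P_1=P$. In the time defined by
$dt=ds/(aP_\eps)$, the function $c-z_\eps$ is a periodic schedule whose growth
clock is $s$. Propositions \ref{flow} and \ref{apriori} therefore apply to
\eqref{odes} with $P_\eps$ in place of $P$. The periodic solutions involved are
exponentially stable, so they depend smoothly on $\eps$.

Write $\partial=\partial/\partial\eps$. We say that a family $g_\eps$ of
periodic functions, with $g_0$ constant, has \emph{size $A$} if
$$\sup_\eps\nr{\partial g_\eps}_2\le A\sqrt Q,\qquad
\sup_\eps\nr{\partial^2g_\eps}_1\le AQ,\qquad
\big|\av{\partial g_\eps|_{\eps=0}}\big|\le AQ .$$
By Taylor's formula, $g_1-g_0$ is then of order $2A$. A function with bounded
first and second derivatives, applied to families of size $C$, again has size
$C$.

\begin{lem}
The families $P_\eps$ and $\ln P_\eps$ have size $C$.
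\end{lem}

\begin{proof}
It suffices to treat $\Pi_\eps$. With
$A_\eps=\frac{d\mathcal Z}{d\Pi}(\Pi_\eps)\in[\ka,C]$, we have
$$(\partial\Pi)'+A_\eps\partial\Pi=z-\bar z,\qquad
(\partial^2\Pi)'+A_\eps\partial^2\Pi=O(|\partial\Pi|^2).$$
Since $z-\bar z=\Pi_1'+\mathcal Z(\Pi_1)-\mathcal Z(\Pi_0)$, the function
$g=\partial\Pi-(\Pi_1-\Pi_0)$ solves $g'+A_\eps g=O(|\Pi_1-\Pi_0|)$. Young's
inequality gives the first two bounds. At $\eps=0$ we have
$A_0\av{\partial\Pi}=\av{z-\bar z}=\av{Z(P)-\bar z}$. As
$\av{Z(P)-\bar z}_t=0$, this equals
$$\frac{\av{(P-\bar P)(Z(P)-Z(\bar P))}_t}{\av P_t}=O(Q).\qedhere$$
\end{proof}

\subsection{Variations of the characteristics}

Write \eqref{odes} as $X'=\mathfrak F(X,P_\eps)$, with $X=(u,\eta)$. The
derivatives of $\mathfrak F$ of order at most three are bounded in the region
under consideration. Those of order one or two which do not involve $\eta$ are
$O(y+|\eta|)=O(\chi)$. The variations of $u$ and $v$ at fixed $P$ are those of
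$u$ and $u-\eta$. By Propositions \ref{flow}(ii) and \ref{apriori}, the
resolvent of the system linearized along a newborn trajectory is therefore
bounded by $C\mathcal R(\sig,\sig')$, where
\begin{equation}\label{green}
\mathcal R(\sig,\sig')=e^{-\ka[(\sig-L)_+-(\sig'-L)_+]},\qquad
\int_0^\sig\mathcal R(\sig,\sig')\chi(\sig')\,d\sig'\le C .
\end{equation}
These bounds do not depend on $s_0$. Below, norms and means are taken in $s_0$
at fixed age, and Duhamel's formula is estimated by Minkowski's inequality.

\begin{proof}[Proof of Proposition \ref{sens}]
$\bullet$ \emph{$X(\cdot,\sig)$ has size $C$.} The first variation solves
$$(\partial X)'=\mathfrak F_X\partial X+\mathfrak F_P\partial P,\qquad
\partial X|_{\sig=0}=(0,\partial P(s_0)).$$
The source has $L^2$ norm at most $C\chi\sqrt Q$, so
$\nr{\partial X}_2\le C\sqrt Q$ by \eqref{green}. At $\eps=0$ the coefficients
do not depend on $s_0$. We may then average the equation, and the same estimate
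gives $|\av{\partial X}|\le CQ$. The second component reads
$$(\partial\eta)'+\frac{Z'(p)}{aP}\,\partial\eta
=O\big(\chi(|\partial u|+|\partial P|)\big).$$
Its damping coefficient is at least $1/P_M>\ka_0$, which yields the better
bound $\nr{\partial\eta}_2\le C\chi\sqrt Q$.

The second variation solves the same linear system, with initial value
$(0,\partial^2P(s_0))$ and source
$$\mathfrak F_{XX}(\partial X,\partial X)+2\mathfrak F_{XP}\,\partial X\,
\partial P+\mathfrak F_{PP}(\partial P)^2+\mathfrak F_P\,\partial^2P .$$
Each term contains either a factor $\partial\eta$ or a coefficient $O(\chi)$.
The source thus has $L^1$ norm at most $C\chi Q$, and
$\nr{\partial^2X}_1\le CQ$ by \eqref{green}.

$\bullet$ \emph{$X_\infty$ has size $C$.} The argument is the same. We
integrate from $-\infty$, with $\chi$ replaced by $1$ and $\mathcal R$ by
$e^{-\ka(\sig-\sig')}$.

$\bullet$ \emph{The difference.} Let $\Delta=X(s_0,\sig)-X_\infty(s_0+\sig)$.
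It has size $C$ for all $\sig$, by the first two points. For $\sig\ge L$ it
solves
$$\Delta'=\mathcal J\Delta,\qquad
\mathcal J=\int_0^1\mathfrak F_X(X_\infty+\vartheta\Delta,P_\eps)\,d\vartheta .$$
This system is exponentially stable by Proposition \ref{flow}(ii), the entries
of $\mathcal J$ have size $C$, and $|\Delta|\le Ce^{-\ka(\sig-L)}$. We have
$$(\partial\Delta)'=\mathcal J\partial\Delta+(\partial\mathcal J)\Delta,\qquad
(\partial^2\Delta)'=\mathcal J\partial^2\Delta
+2(\partial\mathcal J)\partial\Delta+(\partial^2\mathcal J)\Delta .$$
We apply Duhamel's formula from the age $L$ to the first equation in $L^2$, to
its mean at $\eps=0$, and to the second equation in $L^1$. This shows that
$\Delta$ has size $C(1+\sig-L)^2e^{-\ka(\sig-L)}$. Decreasing $\ka$ ends the
proof.
\end{proof}

\end{document}
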